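# Stability of Néel Order and the Critical Concentration in a Lightly Doped Antiferromagnet

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Gor'kov, Nicopoulos and Kumar attributed the loss of antiferromagnetic (AF) order in a doped charge-transfer insulator to the Cherenkov effect, at a concentration $x\sim(J/W)^2$. We treat their Hamiltonian rigorously for classical local spins, allowing every spin texture to compete. If the coupling $c=j'^2/16Jt$ is below $1/19$, the Néel state is the unique ground state for all $x\le0.15$, however small $J/W$ is. In the wide-band limit we obtain the exact phase boundary for all $c<\pi$. At light doping it is set by a diagonal $2p_F$ spiral and is found in closed form; near $c=\pi$ it gives $x_c\simeq(12/11\pi)(1-c/\pi)$. The main step shows that second-order response bounds the energy gain of the Fermi sea uniformly over all textures. For quantum spins we prove Néel correlations up to distances of order $\sqrt S$, but not long range order.

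PACS #: 75.30.-m, 75.10.Hk, 71.10.-w

&nbsp;

We ask how many carriers a two-dimensional antiferromagnet can accept before its order is lost. Gor'kov, Nicopoulos and Kumar [1] posed this question for holes in a band of width $W$, coupled by an exchange $j'$ to local spins with AF exchange $J$. They first required that a single hole not form a polaron, which bounds a coupling $c\sim j'^2/JW$. They then found that the correction to the spin wave velocity $s$ diverges when the Fermi velocity $v_F$ reaches $s$. They identified this Cherenkov threshold, $x_{\rm Ch}\sim(J/W)^2$, with the end of long range order.

Later work points in both directions. In the $t$–$J$ model, decay of spin waves into particle–hole pairs has been held responsible for the loss of order [2]. For the Hamiltonian of [1], a renormalization group analysis at $j'\ll J\ll W$ [3] and recent variational calculations [4] support a stable AF metal. Closest to our work are Hamada and Shimahara [5], who obtained phase diagrams for classical spins by comparing Néel, canted and planar spiral states.

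Comparing trial states cannot show that the Néel state is the ground state. Carriers may produce polarons and phase separation as well as canting [6], and terms beyond the second-order (RKKY) interaction can favor noncoplanar order [7]. The closest rigorous results we know concern a continuum Fermi gas in an external potential. Frank, Lewin, Lieb and Seiringer [8] bounded its energy shift up to a constant factor, and justified second-order theory for one fixed potential as its strength tends to zero. A phase boundary requires the exact constant for all textures at once.

We first derive a criterion of stability at finite doping that needs no expansion. We then find the exact critical concentration for a wide band. Its form is the one the RKKY approximation suggests; the new points are the proof against all textures and the explicit solution at light doping.

The Hamiltonian is eq. (4a) of [1] with nearest neighbor hopping on the square lattice:

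$$H=-t\sum_{\langle ik\rangle}(a_i^\dagger a_k+{\rm h.c.})+j'\sum_i\vec S_i\cdot a_i^\dagger\vec\sigma a_i+J\sum_{\langle ik\rangle}\vec S_i\cdot\vec S_k .\tag{1}$$

Here $J>0$ and $W=8t$. Unless stated otherwise the spins are classical, $\vec S_i=S\vec n_i$ with $|\vec n_i|=1$. We set $2t$ and the lattice constant equal to one, and define

$$c=\frac{j'^2}{16Jt},\qquad h=j'S,\qquad\text{so that}\quad h^2=8cJS^2 .\tag{2}$$

Eliminating a weak canting from (1) gives the polaron functional (7) of [1] with this $c$. (Their eq. (8), taken at $S=1/2$, is twice as large.) Their threshold is $x_{\rm Ch}=(JS/t)^2/\pi$.

We write $\epsilon_p=-\cos p_x-\cos p_y$, $Q=(\pi,\pi)$ and $\int_p=\int d^2p/(2\pi)^2$. The bare Fermi level $-\mu$ is fixed by $x=2\int_\mu^2\nu(E)\,dE<1$, where $\nu$ is the density of states per spin.

A *texture* is any translation-invariant probability distribution of the $\vec n_i$, with average $\langle\cdot\rangle$. This covers periodic, incommensurate and disordered structures, and mixtures of phases. It also covers thermodynamic limits of translation-averaged ground states on tori, whose energies converge because the moments of the density of states are local.

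One-particle operators are taken to be stationary, that is, to shift with the spins. The trace per site, $\tau A=\langle{\rm tr}\,A_{00}\rangle$, is cyclic. We put $\|A\|_2^2=\tau A^\dagger A$ and write $\|A\|$ for the operator norm. Left and right multiplication by functions of momentum commute, and $\sum f(p,p')|A_{pp'}|^2$ denotes their joint spectral integral. For a periodic texture this is the usual sum over plane waves, per site and traced over spin.

The structure factor is the probability measure $\varrho$ with $\langle\vec n_0\cdot\vec n_r\rangle=\int e^{iq\cdot r}d\varrho(q)$. The mean of $|\vec n_i+\vec n_k|^2$ per bond is

$$\Delta=\int w\,d\varrho,\qquad w(q)=2+\cos q_x+\cos q_y .$$

It vanishes only for perfect Néel order. With $K=\epsilon_p$ and $V=h\,\vec n_i\cdot\vec\sigma$, the energy per site is

$$e=JS^2(\Delta-2)+\min\{\tau[(K+V)\gamma]:\ 0\le\gamma\le1,\ \tau\gamma=x\}.\tag{3}$$

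Its Néel value is $e_N=-2JS^2-2\int_pf_p\sqrt{\epsilon_p^2+h^2}$, where $f_p=\theta(-\mu-\epsilon_p)$.

We shall need the Lindhard function

$$\chi(q)=\int_p\frac{f_p-f_{p+q}}{\epsilon_{p+q}-\epsilon_p}=\int_0^1\!d\lambda\int_p\delta\big(\lambda\epsilon_p+(1-\lambda)\epsilon_{p+q}+\mu\big)=\int_0^1\frac{\nu_q(v)\,dv}{2\sqrt{1-v}} .\tag{4}$$

The last form follows by adding the cosines and putting $v=4\lambda(1-\lambda)$. In it, $\nu_q(v)$ is the density of states at energy $\mu$ of the band $\alpha\cos p_x+\beta\cos p_y$, where

$$\alpha^2=1-v(1-a^2),\quad\beta^2=1-v(1-b^2),\quad a=|\cos\tfrac{q_x}2|,\quad b=|\cos\tfrac{q_y}2| .$$

Note that $w=2(a^2+b^2)$. The function $\nu_q$ vanishes for $\alpha+\beta<\mu$. For $|\alpha-\beta|<\mu<\alpha+\beta$ it is a standard elliptic integral [9], which we write as an arithmetic–geometric mean:

$$1/\nu_q=\pi\,{\rm agm}\Big(2\sqrt{\alpha\beta},\ \sqrt{\mu^2-(\alpha-\beta)^2}\Big).\tag{5}$$

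In particular $\nu(E)=1/[\pi\,{\rm agm}(2,E)]$ decreases on $(0,2)$ and lies between $1/2\pi$ and $1/\pi E$. Hence $x\le0.15$ implies $\mu\ge3/2$. In that range $|\alpha-\beta|\le2-\mu$ wherever $\nu_q\ne0$. Both arguments in (5) are then at least $\sqrt2$, and

$$\chi(q)\le\frac1{\pi\sqrt2}\qquad(\mu\ge3/2).\tag{6}$$

Our starting point is to square the one-particle Hamiltonian, as Kennedy and Lieb did for the half-filled Falicov–Kimball model [10]. With $M=\sqrt{\mu^2+h^2}$,

$$(K+V)^2-M^2=\xi+B,\qquad\xi_p=\epsilon_p^2-\mu^2,\qquad B=KV+VK .\tag{7}$$

The operator $B$ lives on the bonds, where $B_{ik}=-\frac h2(\vec n_i+\vec n_k)\cdot\vec\sigma$. It is traceless in spin and vanishes in the Néel state. Moreover $\|B\|\le4|h|$, $\|B\|_2^2=2h^2\Delta$, and

$$\sum f(p,p')|B_{pp'}|^2=2h^2\int d\varrho(q)\int_pf(p,p+q)\,(\epsilon_p+\epsilon_{p+q})^2 .\tag{8}$$

Changing the sign on one sublattice reverses $K$, and time reversal reverses $V$. The density of states of $K+V$ is therefore even. At chemical potential $-M$ the grand potential is thus $\Omega=-\frac12\tau(|K+V|-M)_+$, where $y_+=\max(y,0)$. The hole energy in (3) is at least $\Omega-Mx$, with equality in the Néel state. Now

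$$\big(\sqrt{M^2+y}-M\big)_+=\frac{y_+}{2M}-G(y),\qquad G(y)=\frac{\big(\sqrt{M^2+y_+}-M\big)^2}{2M},$$

and $G''=\frac14(M^2+y)^{-3/2}\theta(y)\ge0$. Setting $R=\tau(\xi+B)_+-\tau\xi_+$, we obtain

$$e-e_N\ \ge\ JS^2\Delta-\frac R{4M}+\frac12\tau\big[G(\xi+B)-G(\xi)\big].\tag{9}$$

By convexity the last trace is at least $\tau[G'(\xi)B]=0$. It remains to bound $R$.

We use the variational form of [8]. Let $P=\theta(\xi)$, and call $D$ *admissible* if $-P\le D\le1-P$. Put $N_+=-PDP$, $N_-=(1-P)D(1-P)$ and $N=N_++N_-$. Then $0\le N_\pm\le1$, and $(P+D)^2\le P+D$ gives $D^2\le N$. Since $\tau BP=0$,

$$R=\max_D\,[\tau BD-T],\qquad T=\tau|\xi|N\ \ge\ \tfrac12\sum(|\xi_p|+|\xi_{p'}|)|D_{pp'}|^2 .\tag{10}$$

Formal second-order theory would replace $R$ by

$$R_2=\tfrac12\sum\Theta\,|B_{pp'}|^2,\qquad\Theta(p,p')=\frac{\theta(\xi_p)-\theta(\xi_{p'})}{\xi_p-\xi_{p'}},\tag{11}$$

where $\Theta$ is read as $\delta(\xi_p)$ when $q=p'-p$ is $0$ or $Q$.

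We can now derive the criterion of stability. Let $\mu\ge3/2$. By the Schwarz inequality and (10), the off-diagonal blocks of $D$ contribute at most $2\sqrt{R_2T}$ to $\tau BD$. For $|\epsilon|>\mu>|\epsilon'|$,

$$\frac1{\epsilon^2-\epsilon'^2}\le\frac1{2\mu}\Big[\frac1{|\epsilon|-\epsilon'}+\frac1{|\epsilon|+\epsilon'}\Big],$$

so that $\int_p\Theta(p,p+q)\le[\chi(q)+\chi(q+Q)]/\mu$. Also $(\epsilon_p+\epsilon_{p+q})^2\le4w(q)$. Equations (6) and (8) then give $R_2\le1.21\,h^2\Delta$.

For the diagonal blocks we use Rumin's method [11,8]. The density of states of $\epsilon_p^2$, including spin, is $2\nu(\sqrt y)/\sqrt y$. It decreases in $y$ and has total weight 2. The number of states per site with $0<\pm\xi<E$ is therefore at most $d_\pm E$, with $d_+=2/\pi\mu^2$ and $d_-=2/\mu^2$.

Let $\rho_\pm={\rm tr}(N_\pm)_{00}$, and let $\rho_\pm^E$ be the same density after $N_\pm$ is projected onto $|\xi|>E$. Since $N_\pm\le1$, the triangle inequality gives $\sqrt{\rho_\pm}\le\sqrt{\rho^E_\pm}+\sqrt{d_\pm E}$. Hence

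$$\tau|\xi|N_\pm=\int_0^\infty\!\langle\rho_\pm^E\rangle\,dE\ \ge\ \Big\langle\int_0^\infty\!\big(\sqrt{\rho_\pm}-\sqrt{d_\pm E}\big)_+^2dE\Big\rangle=\frac{\langle\rho_\pm^2\rangle}{6d_\pm}.$$

Both $B$ and $-B$ are bounded above by the site potential $\sum_k\|B_{ik}\|$, whose mean square is at most $4h^2\Delta$. The diagonal blocks thus contribute at most $2\sqrt{R_dT}$, where $R_d=6(d_++d_-)h^2\Delta\le7.04\,h^2\Delta$.

Maximizing over $T$ gives $R\le(\sqrt{R_2}+\sqrt{R_d})^2\le14.1\,h^2\Delta$. With $4M\ge6$, eqs. (2) and (9) yield, for every texture,

$$e-e_N\ \ge\ (1-19c)\,JS^2\Delta\qquad(0\le x\le0.15).\tag{12}$$

*For $c<1/19$ and $x\le0.15$ the Néel state is the only ground state, up to rotations.* No other condition on $j'$, $J$, $t$ or $S$ is needed. For example, take $S=1/2$, $J=t/10$ and $|j'|\le0.29\,t$. Then $x_{\rm Ch}\approx8\times10^{-4}$, while the order remains perfect at least up to $x=0.15$.

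We turn to the concentration at which the order does disappear. Consider the wide-band limit, $h\to0$ at fixed $c$. Let $x$ lie in a fixed closed subinterval of $(0,1)$; constants $C$ will depend only on this interval. We shall prove the following statement.

*For every $\eta>0$ there is an $h_0>0$ such that, for $|h|\le h_0$ and for all textures,*

$$R\le R_2+\eta\,h^2\Delta .\tag{13}$$

An expansion in $h$ does not give this, because the energy denominators vanish. The error must also be proportional to $\Delta$, or a dilute gas of defects could escape the bound.

Two properties of the curve $\xi=0$ are needed. It consists of two analytic ovals, related by $Q$, on which $\nabla\xi\ne0$.

(i) If $q$ stays away from $0$ and $Q$, then $(|\xi_p|+|\xi_{p+q}|)^{-1}$ is uniformly integrable in $p$. Indeed, $\xi_{p+q}$ cannot vanish on a whole oval, so its zeros there have finite order, bounded by some $n$ by compactness. The region $|\xi_p|,|\xi_{p+q}|<E$ then has area $O(E^{1+1/n})$.

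(ii) As $q\to0$ or $Q$, the kernel $\Theta=\int_0^1d\lambda\,\delta(\lambda\xi_p+(1-\lambda)\xi_{p+q})$ tends to $\delta(\xi_p)$ on smooth functions of $p$. This follows from the implicit function theorem.

Together they give $R_2\le C\|B\|_2^2$.

For the proof of (13) we use the two-site unit cell. The cells again form a square lattice, and we use its coordinates. All traces double, which does not affect the claim. Now $Q$ is identified with $0$, and $\xi$ is a scalar with a single oval.

The perturbation is a finite sum $B=\sum_dB_d(r)e^{ip\cdot d}$ with stationary $4\times4$ coefficients. It multiplies a plane wave of momentum $p$ by the field $U_p=\sum_dB_de^{ip\cdot d}$. The spectral measures of the $B_d$ add up to a measure in $q$ of mass $\|B\|_2^2$. Relative to it, the spectral density of $U_p$ is a trigonometric polynomial in $p$ with fixed degree and bounded coefficients. Thus (i) and (ii) apply to sums over $|B_{pp'}|^2$ uniformly in the texture.

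Choose $\ell$, $q_1$, $\delta$ and finally $h$, each small enough in terms of $\eta$ and its predecessors. Split $B=B_<+B_>$ according to whether $|q|\le q_1$ or $|q|>q_1$, and correspondingly $R_2=R_2^<+R_2^>$. We may assume that the part of $B$ in the annulus

$$\delta/\max|\nabla\xi|\le|q|\le q_1$$

has squared norm at most $\eta\|B\|_2^2$. To arrange this, prepare in advance more than $1/\eta$ pairs $(q_1,\delta)$ with disjoint annuli. For each texture, one of them will serve.

Let $\Pi$ project onto the shell $|\xi|\le\delta$, and let $\bar\Pi=1-\Pi$. Write $T=T_{\rm in}+T_{\rm out}$ with $T_{\rm in}=\tau|\xi|\Pi N$. Decompose $D=D_0+D_1+D_2$, where $D_0=\Pi D\Pi$, $D_1$ is the rest of the off-diagonal blocks, and $D_2$ is the rest of the diagonal blocks.

The part $D_2$ is built from $N_\pm\bar\Pi+\bar\Pi N_\pm-\bar\Pi N_\pm\bar\Pi$. We have $\tau\bar\Pi N_\pm\le T/\delta$, and so $|\tau BN_\pm\bar\Pi|^2\le\tau(BN_\pm B)\,T/\delta$. If $\Pi'$ projects onto $|\xi|\le\|B\|$, then $N_\pm\le2\Pi'+2\bar\Pi'N_\pm\bar\Pi'$. It follows that $\tau BN_\pm B\le C\|B\|(\|B\|_2^2+T)$. Therefore

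$$|\tau BD_2|\le C\sqrt{\|B\|/\delta}\;(T+\|B\|_2^2)\le\eta\,(T+\|B\|_2^2).\tag{14}$$

For $D_1$, put $\tilde\xi=|\xi|\bar\Pi$, so that $T_{\rm out}\ge\frac12\sum(\tilde\xi_p+\tilde\xi_{p'})|D_{pp'}|^2$. On the pairs of momenta occurring in $D_1$, the weight $(\tilde\xi_p+\tilde\xi_{p'})^{-1}$ is at most $2\Theta$. It equals $\Theta$ unless one momentum lies in the shell, and by (i) that exception is negligible for $|q|>q_1$. These pairs have $|\xi_p-\xi_{p'}|>\delta$, so those with $|q|\le q_1$ lie in the annulus. The Schwarz inequality gives

$$|\tau BD_1|\le2\sqrt{T_{\rm out}\,(R_2^>+C\eta\|B\|_2^2)} .\tag{15}$$

Likewise, (10) and (i), applied to pairs with both momenta in the shell, give

$$|\tau B_>D_0|\le\eta\sqrt T\,\|B\|_2 .\tag{16}$$

There remains $\tau B_<D_0$, the term for which perturbation theory is degenerate. Cut the shell into patches $\omega$ by a square grid of side $\ell$, with $2\pi/\ell$ an integer. Let $D_\omega$ be $D$ projected on both sides onto a patch. It is admissible, and the corresponding energies $T_\omega=\tau|\xi|N_\omega$ add up to $T_{\rm in}$.

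Near a patch, label the axes so that $\partial\xi/\partial p_x$ is the larger derivative at its center. The oval is then a graph $p_x=k(p_y)$. Let $I$ be the projection of the patch on the $p_y$ axis. Put $u=\pm(p_x-k(p_y))$, with the sign chosen so that $u<0$ where $\xi>0$. On the patch $|u|\le u_0=C\delta$. We claim that

$$\big\langle{\rm tr}\,[(D_\omega)_{00}]^2\big\rangle\le2\nu_\omega T_\omega,\qquad\nu_\omega=\frac{|I|}{4\pi^2\inf_\omega|\xi/u|}.\tag{17}$$

This is a many-channel form of the Kronig–Tomonaga relation between kinetic energy and density [12]. It has the exact Thomas–Fermi constant, whatever the curvature of the patch.

To prove it, let $P_1$ and $P_2$ project onto the strips $-u_0\le u<0$ and $0\le u\le u_0$ over $I$. Both $P_1+D_\omega$ and $P_2-D_\omega$ are nonnegative. Let $A^\kappa=e^{\pm i\kappa r_x}Ae^{\mp i\kappa r_x}$ be the boost that raises $u$ by $\kappa$; it preserves stationarity and $\tau$. For $0\le\kappa\le2u_0$ we have $P_1P_2^\kappa=0$. Expanding $\tau[(P_1+D_\omega)(P_2-D_\omega)^\kappa]\ge0$ then gives

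$$\tau D_\omega D_\omega^\kappa\ \le\ \tau D_\omega P_2^\kappa-\tau D_\omega P_1^{-\kappa}=\tau\big[N_\omega\,\theta(|u|-\kappa)\big].$$

The left side is even in $\kappa$ and vanishes for $2u_0<|\kappa|\le\pi$. The average $\bar D=\int_{-\pi}^\pi D_\omega^\kappa\,d\kappa/2\pi$ therefore obeys

$$\tau\bar D^2=\tau D_\omega\bar D\le\frac1\pi\,\tau|u|N_\omega .$$

Now $\bar D_{00}=(D_\omega)_{00}$, and $\bar D$ contains only momenta with $p_y\in I$. A site orbital projected onto these momenta has squared norm $|I|/2\pi$. Bessel's inequality gives $\langle{\rm tr}(\bar D_{00})^2\rangle\le(|I|/2\pi)\,\tau\bar D^2$, which proves (17).

The momentum dependence of the vertex is controlled in the same way. If $|g(p)|\le1$ on the patch, then

$$gD_\omega=\sum_{n=0}^3i^n\,\frac{(g+i^n)D_\omega(g+i^n)^\dagger}4 .$$

Each fraction is admissible and has energy at most $T_\omega$, so each obeys (17). Apply this to a multiple of $e^{ip\cdot d}-e^{ip_\omega\cdot d}=O(\ell)$, where $p_\omega$ is a point of the patch. For any $B'$ with the same range as $B$, and with fields $U'_p$, we get

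$$|\tau B'D_\omega|\le\big(\|U'_{p_\omega}\|_2+C\ell\|B'\|_2\big)\sqrt{2\nu_\omega T_\omega}.$$

We now average over the position of the grid. Two momenta with $|q|\le q_1$ share a square with probability $(1-|q_x|/\ell)(1-|q_y|/\ell)=1-O(q_1/\ell)$. Let $B'$ be $B_<$ with its Fourier components divided by this factor. Then $\tau B_<D_0$ is exactly the average of $\sum_\omega\tau B'D_\omega$.

A point of the oval over $I$ lies either in the patch or within $C\delta$ of a grid line. The second kind has mean total length $O(\delta/\ell)$. The average of $\frac12\sum_\omega\nu_\omega\|U'_{p_\omega}\|_2^2$ is therefore a Riemann sum for $\frac12\int_p\delta(\xi_p)\|U'_p\|_2^2$, with error $O(\ell+\delta/\ell)\|B\|_2^2$. By (ii), this integral differs from $R_2^<$ by at most $\eta\|B\|_2^2$. The Schwarz inequality over patches and grids gives

$$|\tau B_<D_0|\le2\sqrt{T_{\rm in}\,(R_2^<+C\eta\|B\|_2^2)} .\tag{18}$$

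The two main terms, (15) and (18), draw on disjoint parts of $T$. Adding (14), (15), (16) and (18),

$$\tau BD\le2\sqrt{T(R_2+C\eta\|B\|_2^2)}+2\eta\,(T+\|B\|_2^2).$$

Subtracting $T$ and maximizing gives $R\le R_2+C\eta\|B\|_2^2$. After renaming $\eta$, this is (13).

We return to the original lattice and evaluate the last term of (9). Split $G=G_1+G_2$ into convex functions, with $G_1$ smooth and $G_2''$ supported in $[0,\delta]$. The contribution of $G_2$ is nonnegative. Taylor's formula gives

$$\tau[G_1(\xi+B)-G_1(\xi)]=\tfrac12\sum\frac{G_1'(\xi_p)-G_1'(\xi_{p'})}{\xi_p-\xi_{p'}}|B_{pp'}|^2+O_\delta\big(\|B\|\,\|B\|_2^2\big).$$

To bound the remainder, cut $G_1$ off outside the spectrum and write it as a Fourier integral. By Duhamel's formula, the third $\lambda$-derivative of $\tau e^{ik(\xi+\lambda B)}$ is at most $|k|^3\|B\|\|B\|_2^2$ in modulus. The difference quotient of $G_2'$ is at most $C\min(1,\delta/|\xi_p|)$. For small $\delta$ we may thus replace $G_1$ by $G$ in the sum, at a cost $\eta h^2\Delta$.

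The two second-order terms in (9) now combine through

$$G'(\xi_p)-\frac{\theta(\xi_p)}{2M}=-\frac{\theta(\xi_p)}{2\sqrt{\epsilon_p^2+h^2}} .$$

Dropping $h$ under the root costs $O(h^4\Delta)$. Put $\phi=\theta(\xi_p)/|\epsilon_p|$, and let primes refer to $p+q$. By (8), the two terms add up to $-h^2$ times the $\varrho$-average of

$$\frac14\int_p(\epsilon+\epsilon')^2\frac{\phi-\phi'}{\epsilon^2-\epsilon'^2}=\frac12\int_p\frac{\epsilon\phi-\epsilon'\phi'}{\epsilon-\epsilon'}-\frac12\int_p\phi=\chi(q)-\chi(Q).\tag{19}$$

Here we used $\epsilon\phi=f_{p+Q}-f_p$ and $\chi(Q)=\int_pf_p/|\epsilon_p|$. We have shown that

$$\frac{e-e_N}{JS^2}\ \ge\ \int{\cal E}(q)\,d\varrho(q)-o(1)\,\Delta,\qquad{\cal E}(q)=w(q)-8c\,[\chi(q)-\chi(Q)],\tag{20}$$

where $o(1)\to0$ with $h$, uniformly over all textures. Define the critical coupling by

$$\frac1{c_*(x)}=8\sup_{q\ne Q}\frac{\chi(q)-\chi(Q)}{w(q)} .\tag{21}$$

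The supremum is finite and continuous in $x$, by (i), (ii) and the first form in (19). The right side of (20) is at least $[1-c/c_*-o(1)]\Delta$. *For $c<c_*(x)$ and all sufficiently small $h$, the Néel state is the unique ground state.*

The condition is sharp. For a planar spiral of wave vector $q$, use the trial state $\gamma=e^Afe^{-A}$ in (3). Take $A_{p'p}=V_{p'p}/(\epsilon_p-\epsilon_{p'})$ on particle–hole pairs with energy above $\delta$, and zero otherwise. This $A$ is bounded, so we may expand in $h$ and then let $\delta\to0$. The result is $e-e_N\le JS^2[{\cal E}(q)+o(1)]$.

If $c>c_*$, then $\min{\cal E}<0={\cal E}(Q)$. By (20), any ground state satisfies $\int({\cal E}-\min{\cal E})\,d\varrho\le o(1)$. The weight $\varrho(\{Q\})$, which is the squared staggered magnetization, must then tend to zero. *For $c>c_*(x)$ the staggered magnetization of every ground state vanishes as $h\to0$.*

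At light doping the supremum in (21) can be located exactly. Let $q_*$ be the diagonal $2p_F$ vector, for which $a=b=\mu/2$ and $w=\mu^2$. We show that for $\mu\ge3/2$

$$\chi(q)-\chi(Q)\le[\chi(q_*)-\chi(Q)]\;w(q)/\mu^2 .\tag{22}$$

If $a+b<\mu$, the segment from $(1,1)$ to $(a^2,b^2)$ crosses the Kohn line $a+b=\mu$ at a point $q_K$. Rescaling $v$ in (4) gives

$$\chi(q)=\int_0^1F(y,v)\,\nu_{q_K}(v)\,dv,\qquad F=\frac y{2\sqrt{1-yv}},\qquad y=\frac{4-w(q_K)}{4-w(q)} .\tag{23}$$

For $q=Q$ we have $q_K=q_*$ and $y=y_0\equiv1-\mu^2/4$. Hence $\chi(Q)\le y_0\chi(q_*)\le\frac7{16}\chi(q_*)$.

Suppose first that $a+b\ge\mu$, and put $z=(a-b)^2/\mu^2\le1/9$. As a function of $a$, the amplitude $\alpha$ is increasing and convex, with slope at most one. So $\alpha+\beta$ is at least its value at $q_*$, which is at least $\mu$. Also $(\alpha-\beta)^2\le z\mu^2$. Both arguments in (5) are thus at least $\sqrt{1-z}$ times their values at $q_*$, and

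$$\nu_q\le(1-z)^{-1/2}\,\nu_{q_*}\le\big(1+\tfrac9{16}z\big)\nu_{q_*}.$$

It follows that $\chi(q)-\chi(Q)\le(1+z)[\chi(q_*)-\chi(Q)]$. Since $w\ge\mu^2(1+z)$, this gives (22).

Suppose next that $a+b<\mu$, and let $z$ refer to $q_K$. At fixed $q_K$, the integral (23) defines a convex function of $w$ on $0\le w\le w(q_K)$. It is therefore enough to check (22) at the two ends. The upper end was just treated. At $w=0$ we have $y=y_0-z\mu^2/4\le(1-z)y_0$, so the integral is at most $\sqrt{1-z}\,\chi(Q)\le\chi(Q)$. This proves (22).

Substituting $E=\mu/\alpha$ in $\chi(q_*)$ and $\chi(Q)$, we obtain the phase boundary for $x\le0.15$:

$$\frac1{c_*(x)}=\frac8{\mu^2}\int_\mu^2\frac{\nu(E)\,dE}E\left[\frac4{\sqrt{(4-\mu^2)(4-E^2)}}-1\right].\tag{24}$$

For larger $x$, eq. (21) remains exact, and the right side of (24) is a lower bound on $1/c_*$ that diverges as $x\to1$. This right side can also be written as

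$$2\int_0^1\nu_{q_*}(v)\,\frac{F(1,v)-F(y_0,v)}{1-y_0}\,dv .$$

Both factors increase with $y_0$, by (5) and the convexity of $F$, so it increases strictly with $x$.

For $0<c<\pi$, the critical concentration $x_c$ is the smallest root of $c_*(x)=c$. If it lies below $0.15$ it is the only root. For small $x$ we have $y_0\simeq\pi x$, $2\pi\chi(q_*)\simeq1+5y_0/12$ and $2\pi\chi(Q)\simeq y_0/2$. Therefore

$$x_c=\frac{12}{11\pi}\Big(1-\frac c\pi\Big)+O\big((\pi-c)^2\big).\tag{25}$$

At the other extreme, $x_c\to1$ as $c\to0$, since $c_*$ is positive and continuous. Equations (21), (24) and (25) replace eq. (14) of [1]. The critical concentration depends on $j'^2/JW$ alone, and stays finite in the limit where $x_{\rm Ch}\to0$.

It remains to explain what happens at $v_F=s$. Classical spins of finite length precess with a finite spin wave velocity, and linearizing their motion together with that of the holes produces the polarization diagram of [1]. The full nonlinear motion conserves energy and hole number. Wherever we have proved $e-e_N\ge\kappa_0JS^2\Delta$ with $\kappa_0>0$, the quantity $\kappa_0JS^2\Delta$ can therefore never exceed the initial excess energy. This holds on both sides of the threshold.

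The divergence itself disappears when the diagram is summed, as it does for zero sound. This remark is made within the random phase approximation, and none of the proofs rely on it. At long wavelengths the holes couple to the uniform moment, which is conjugate to the angle of the staggered moment. They multiply its inverse susceptibility by $1-(c/\pi){\cal L}$, where ${\cal L}(q,\omega)$ is the Lindhard function of the parabolic band divided by its density of states. The inverse propagator of the angle becomes proportional to

$$s^2q^2-\frac{\omega^2}{1-(c/\pi){\cal L}(q,\omega)} .\tag{26}$$

For $q\to0$, a pole at $\omega=\bar sq$ requires

$$\bar s^2=s^2\Big\{1+\frac c\pi\Big[\big(1-v_F^2/\bar s^2\big)^{-1/2}-1\Big]\Big\}.\tag{27}$$

To first order in $c$ this is eq. (13′) of [1]. As $\bar s$ grows from $v_F$, however, the right side falls from infinity to $s^2$. There is thus one undamped root $\bar s>\max(s,v_F)$ at every concentration. At imaginary frequency $0\le{\cal L}\le1$, so for $c<\pi$ the zero-point fluctuations given by (26) do not exceed those of the undoped system.

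Our inequalities also constrain quantum spins, through Lieb's coherent state representation [13]. Take the coherent state (Husimi) distribution of a translation-invariant ground state of (1) on a torus. Any thermodynamic limit of it is a texture. Since $\vec S$ is represented by $(S+1)\vec n$, the quantum energy is at least the energy (3) of this texture with spin length $S+1$. By the variational principle, it is at most $e_N$ with spin length $S$.

The two Néel energies differ by at most $(2S+1)[2J+j'^2\chi(Q)]$. Let $\kappa_0>0$ be the stability constant for length $S+1$; for example, $\kappa_0=1-19c$ by (12). Then $\Delta\le4[1+4c\chi(Q)]/[\kappa_0(S+1)]$. Using $1-\cos[(q-Q)\cdot r]\le r^2w(q)$, we find for $r\ne0$

$$e^{iQ\cdot r}\langle\vec S_0\cdot\vec S_r\rangle\ \ge\ (S+1)^2\left[1-\frac{4[1+4c\chi(Q)]}{\kappa_0}\,\frac{r^2}{S+1}\right].\tag{28}$$

For large $S$, Néel correlations thus extend at least to distances of order $\sqrt S$, for any $v_F/s$.

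In summary, for classical spins the Néel state of (1) survives far beyond the Cherenkov threshold and is stable against all textures. For a wide band its boundary is given exactly by (21), and at light doping by (24), where the competing state is the diagonal $2p_F$ spiral. Three limitations remain. The constant 19 in (12) is not optimized, and for $c\ge1/19$ we have not treated concentrations that vanish together with $h$. Long range order for quantum spins, in particular $S=1/2$, is not proved. Finally, (1) omits dopant disorder and Coulomb forces, so (25) should not be read as a prediction for La$_{2-x}$Sr$_x$CuO$_4$.
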